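\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\me}{\mathrm{e}}

\begin{document}

\begin{frontmatter}
\title{Backward stochastic Burgers systems and the Cole-Hopf transformation under an optimal Novikov condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Englezos, Frangos, Kartala and Yannacopoulos found a Cole-Hopf transformation for a backward Burgers equation with random coefficients, subject to constraints which they solved for special data. We first show that, in every dimension, the equation is equivalent to a linear system. Next we prove that both problems are uniquely solvable along the stochastic characteristics under a Novikov condition on the data. For unit coefficients and terminal value $\xi$ it reads $E\exp(T|\xi|^2/2)<\infty$, and the exponential cannot be replaced by any function of smaller order. Classical solutions are constructed for smooth data. A Feynman-Kac formula and applications to controllability and pricing follow.
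\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The viscous Burgers equation, written backward in time as
\[
U_t+\tfrac12U_{xx}-UU_x=0,\qquad U(T,x)=p(x),
\]
is the standard example of a nonlinear equation that can be linearized. Cole \cite{Cole} and Hopf \cite{Hopf} showed that $U=-V_x/V$, where $V$ solves the heat equation with terminal value $q=\exp(-\int p\,dx)$. Their formula also explains why solutions may blow up when $p$ grows linearly.

When the data are random, the equation becomes a backward stochastic PDE (BSPDE) for a pair $(U,\Psi^U)$. Englezos, Frangos, Kartala and Yannacopoulos \cite{EFKY} considered
\begin{equation}\label{eq:EFKY}
\begin{split}
dU=\Big[&-\tfrac12\sigma^2U_{xx}-\sigma\Psi^U_x+(\sigma U_x+\Psi^U)(\sigma U+m)+eU+f\Big]dt\\
&+\Psi^UdW(t),\qquad U(T,x)=p(x),
\end{split}
\end{equation}
and discovered the transformation
\begin{equation}\label{eq:GCH}
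U=-\frac{V_x}{V}-\frac{\Psi^V}{\sigma V}.
\end{equation}
Their main theorem is a verification result. It assumes that $\sigma$ and its diffusion coefficient are It\^o processes and that $e=\sigma m_x$. It then states that (\ref{eq:GCH}) solves (\ref{eq:EFKY}) if $V$ is a positive solution of a backward heat equation, $\Psi^V$ solves a second BSPDE, and (\ref{eq:GCH}) equals $p$ at time $T$. The last condition involves the unknown $\Psi^V$, so $q$ can no longer be read off from $p$. The constraints are solved in \cite{EFKY} for particular families of data, which leaves open the range of the method.

Along its characteristics, (\ref{eq:EFKY}) is a backward stochastic differential equation (BSDE) whose prototype is
\begin{equation}\label{eq:proto}
dY(t)=Z(t)Y(t)\,dt+Z(t)\,dW(t),\qquad Y(T)=\xi .
\end{equation}
The case of \emph{bounded} $\xi$ is understood. Frei and dos Reis \cite{FdR} proved existence, uniqueness and comparison for scalar equations of this type. For systems see Cruzeiro and Shamarova \cite{CS}, Liang, Lionnet and Qian \cite{LLQ}, and the subquadratic theory of Cheridito and Nam \cite{CN}.

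Much less is known for \emph{unbounded} $\xi$. The generator $zy$ is neither convex nor concave, and it admits no bound $C(1+|y|+|z|^2)$, even in the one-sided sense. It therefore lies outside the theorem of Briand and Hu \cite{BH} and the recent theorems of Fan, Hu and Tang \cite{FHT2} on systems with exponentially integrable data. The closest result we know is Bahlali's existence theorem \cite{Bahlali} for scalar equations. Applied with $|yz|\le |y|/(2T)+T|y|z^2/2$, it produces a solution of (\ref{eq:proto}) if $\int_0^{|\xi|}\exp(\me Tr^2/2)\,dr$ is integrable. It gives no uniqueness for this equation and does not apply to systems.

The aim of this paper is to find the exact integrability that guarantees solvability and linearization. For (\ref{eq:proto}), in any dimension, the answer is
\begin{equation}\label{eq:protoN}
E\exp\big(\tfrac12T|\xi|^2\big)<\infty .
\end{equation}
This is Novikov's condition \cite{Novikov} for $\int Y^*dW$, with the unknown $Y$ replaced by its terminal value. Under the general form of (\ref{eq:protoN}), Theorem \ref{thm:main} shows that the Burgers system has a unique admissible solution. It also shows that the constrained linear problem has a unique admissible solution up to normalization, and that its positivity is automatic. No regularity of $\sigma$ in time and no relation between $e$ and $m$ is needed. Theorem \ref{thm:sharp} shows that existence fails if $\exp(Tr^2/2)$ is replaced by \emph{any} function that is $o(\exp(Tr^2/2))$.

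Two ingredients of our approach are borrowed. Solving a BSDE by finding a measure that removes its drift is the idea of \cite{AIP,LLQ}. Deriving a priori bounds from test functions goes back at least to \cite{BH} and is developed systematically in \cite{FHT1}. What we add is a test function that reaches the critical growth, a stability estimate that replaces comparison and convexity, and the counterexample.

The paper is organized as follows. Section \ref{sec:model} introduces the model, and Section \ref{sec:FBSDE} establishes the exact form of the transformation. Section \ref{sec:lin} contains the main theorem, its optimality, and the construction of classical solutions. Sections \ref{sec:FK} and \ref{sec:app} give a Feynman-Kac formula and applications.

\section{The Backward Random Burgers System: Model and Mathematical Preliminaries}\label{sec:model}

\subsection{Notation and functional setting}

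Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented natural filtration $\F(\cdot)$. We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the operator norm, $^*$ for transposition, and $\cE$ for the stochastic exponential. We use the standard fact that, if $\cE(-\int b^*dW)(T)$ is the density of a probability measure $Q$, then every $Q$-local martingale is a stochastic integral with respect to the $Q$-Brownian motion $W+\int b\,dt$.

An adapted random field $F$ on $[0,T]\times\R^l$ is called \emph{regular} if
\[
dF(t,x)=A^F(t,x)\,dt+\Psi^F(t,x)\,dW(t)\quad\text{for every }x,
\]
where $A^F,\Psi^F$ are progressively measurable and, almost surely, for every closed ball $O$,
\[
F\in C([0,T];C^2(O)),\quad A^F\in L^1(0,T;C(O)),\quad \Psi^F\in L^2(0,T;C^1(O)).
\]
Fix a bounded, progressively measurable, $\R^{l\times d}$-valued process $\sigma$. Set $M(t)\triangleq\int_0^t\sigma\,dW$, and call $X^x\triangleq x+M$ the \emph{characteristic} from $x$. For a scalar regular field put
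\[
\cD F\triangleq A^F+\frac12\sum_{i,j}(\sigma\sigma^*)_{ij}F_{x_ix_j}+\sum_{i,j}\sigma_{ij}\,\partial_{x_i}\Psi^F_j,
\qquad \cZ F\triangleq F_x\sigma+\Psi^F,
\]
where $F_x$ and $\Psi^F$ are row vectors. Both operators act componentwise on vector fields. The It\^o-Kunita-Wentzell formula \cite{Kunita,Krylov} states that
\begin{equation}\label{eq:IKW}
dF\big(t,X^x(t)\big)=\cD F\big(t,X^x(t)\big)\,dt+\cZ F\big(t,X^x(t)\big)\,dW(t).
\end{equation}

\subsection{The Burgers system and the heat system}

Let $g,m,e,f,c$ be progressively measurable random fields with values in $\R^{d\times n}$, $\R^d$, $\R^{n\times n}$, $\R^n$, $\R$, respectively. Let $p$ be an $\F(T)$-measurable field with values in $\R^n$. Throughout, these fields are continuous in $x$, the coefficients $g,m,e$ and $c/(1+|x|)$ are bounded, and $\int_0^T\sup_O|f|\,dt<\infty$ a.s.\ for every ball $O$.

The \emph{Burgers system} for an $\R^n$-valued field $U$ is
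\begin{equation}\label{eq:burgers}
\cD U=(\cZ U)(gU+m)+eU+f,\qquad U(T,\cdot)=p.
\end{equation}
For $l=n=d=1$ and $g=\sigma$ it coincides with (\ref{eq:EFKY}). The \emph{heat system} for a scalar field $V$ and an $\R^n$-valued field $J$ is
\begin{equation}\label{eq:heat}
\begin{aligned}
\cD V&=(\cZ V)m+cV, & (\cZ V)^*&=-gJ,\\
\cD J&=(\cZ J)m+eJ+cJ+fV,\qquad & J(T,\cdot)&=pV(T,\cdot).
\end{aligned}
\end{equation}
All four conditions are linear and homogeneous in $(V,J)$. The field $c$ may be chosen freely, and the terminal value $V(T,\cdot)$ is part of the unknown.

\section{Connection with FBSDEs and the Exact Form of the Cole-Hopf Transformation}\label{sec:FBSDE}

Fix $x$, evaluate all coefficients at $(t,X^x(t))$, and set $\xi\triangleq p(X^x(T))$. By (\ref{eq:IKW}), the Burgers system becomes
\begin{equation}\label{eq:B}
dY=\big[Z(gY+m)+eY+f\big]dt+Z\,dW,\qquad Y(T)=\xi,
\end{equation}
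and the heat system becomes the linear forward-backward system (FBSDE)
\begin{equation}\label{eq:L}
\begin{aligned}
dy&=(zm+cy)\,dt+z\,dW, & z&=-(gw)^*,\\
dw&=(km+ew+cw+fy)\,dt+k\,dW,\qquad & w(T)&=\xi\,y(T).
\end{aligned}
\end{equation}
In a solution, $Y,y,w$ are continuous and adapted, while $Z,k$ are progressively measurable and a.s.\ square integrable in time. By continuity in $x$, regular fields solve (\ref{eq:burgers}) or (\ref{eq:heat}) if and only if their restrictions to all characteristics solve (\ref{eq:B}) or (\ref{eq:L}).

Equation (\ref{eq:burgers}) has no smoothing effect: if $e=f=0$ and $p_0$ is deterministic, the datum $p_0(x-M(T))$ gives the solution $p_0(x-M(t))$. For nonsmooth data we therefore understand both systems \emph{along the characteristics}, that is, as (\ref{eq:B}) and (\ref{eq:L}).

\begin{proposition}\label{prop:CH}
(i) If $(y,w,k)$ solves (\ref{eq:L}) and $y>0$, then $Y=w/y$ and $Z=(k-Yz)/y$ solve (\ref{eq:B}). In particular, if regular fields $V>0$ and $J$ solve (\ref{eq:heat}), then $U=J/V$ is a regular solution of (\ref{eq:burgers}).

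(ii) Every solution of (\ref{eq:B}) arises in this way, with $w=yY$ and
\begin{equation}\label{eq:y}
y(t)=\exp\Big(\int_0^t\big[c-(gY)^*m\big]ds\Big)\,\cE\Big(-\int(gY)^*dW\Big)(t).
\end{equation}
\end{proposition}

\begin{proof}
In both cases $y>0$ satisfies the first line of (\ref{eq:L}), and $w=yY$ for an It\^o process $dY=A^Ydt+Z\,dW$. The product rule gives
\[
dw=\big[yA^Y+Yzm+cw-yZgY\big]dt+(yZ+Yz)\,dW .
\]
Hence $k=yZ+Yz$, and the drift of $w$ differs from the one in (\ref{eq:L}) by $y\,[A^Y-Z(gY+m)-eY-f]$. This vanishes exactly when $Y$ has the drift in (\ref{eq:B}). The terminal conditions are equivalent, and $J/V$ is regular by It\^o's formula.
\end{proof}

\begin{remark}\label{rem:EFKY}
Part (i) contains the verification theorem of \cite{EFKY}. There $l=n=d=1$, $g=\sigma\ne0$, $e=\sigma m_x$ and $c_x=-f$. The relation $\cZ V=-\sigma J$ means that $J=-V_x-\widetilde V$ with $\widetilde V\triangleq\Psi^V/\sigma$, so $U=J/V$ is (\ref{eq:GCH}). Differentiating the equation for $V$ yields
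\[
\cD V_x=(\cZ V_x)m+cV_x-eJ-fV.
\]
The equation for $J$ is thus equivalent to $\cD\widetilde V=(\cZ\widetilde V)m+c\widetilde V$. If $\sigma$ is an It\^o process, the product rule for $\sigma\widetilde V$ turns this into the constraint imposed on $\Psi^V$ in \cite{EFKY}.
\end{remark}

Even the equation $dY=Z\,dW$ needs an integrability requirement for uniqueness. We use the following ones.

\begin{definition}\label{def:adm}
A solution of (\ref{eq:B}) is \emph{admissible} if for every $s\in(0,T)$ there is $\varepsilon>0$ with $E\exp(\varepsilon\sup_{[s,T]}|Y|^2)<\infty$. A solution of (\ref{eq:L}) is \emph{admissible} if for every $t_2\in(0,T]$ there are $t_1\in[0,t_2)$ and $r>1$ with
\[
E\Big[\sup_{[t_1,t_2]}(|y|+|w|)^r\,\Big|\,\F(t_1)\Big]<\infty\quad\text{a.s.}
\]
\end{definition}

The last condition persists when $t_1$ is increased or $r$ is decreased. Hence the admissible solutions of (\ref{eq:L}) form a vector space. No sign is imposed on $y$.

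\section{Linearization under a Novikov Condition}\label{sec:lin}

\subsection{The main theorem}

We keep $x$ fixed. Define $d\widehat P\triangleq\cE(-\int m^*dW)(T)\,dP$, and let $\Gamma$ solve the matrix equation $\dot\Gamma=e\Gamma$, $\Gamma(0)=I$. Choose a progressively measurable process $\kappa$ and constants $\kappa_0,\kappa_1$ with
\[
\|g\Gamma\|\le\kappa,\qquad 0<\kappa_0\le\kappa\le\kappa_1,
\]
and set
\[
\Lambda(t)\triangleq\int_0^t\kappa^2ds,\qquad
\zeta\triangleq|\Gamma(T)^{-1}\xi|+\int_0^T|\Gamma^{-1}f|\,dt .
\]

\begin{assumption}\label{as:N}
$\widehat E\exp\big(\frac12\Lambda(T)\zeta^2\big)<\infty$.
\end{assumption}

For (\ref{eq:proto}), with $\kappa=1$, this is (\ref{eq:protoN}).

\begin{theorem}\label{thm:main}
Let Assumption \ref{as:N} hold.

(i) The Burgers equation (\ref{eq:B}) has a unique admissible solution $(Y,Z)$, and
\[
|Y(0)|\le9\,\widehat E\Big[\Lambda(T)^{-1/2}\exp\big(\tfrac12\Lambda(T)\zeta^2\big)\Big].
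\]

(ii) The admissible solutions of the linear system (\ref{eq:L}) form a one-dimensional space. It is spanned by a solution with $y(0)=1$, which satisfies $y>0$ and $Y=w/y$ on $[0,T]$.
\end{theorem}

We first remove $m,e,c$. Pass to $\widehat P$ and its Brownian motion $W+\int m\,dt$. Replace $Y,Z,f,\xi$ by $\Gamma^{-1}Y,\Gamma^{-1}Z,\Gamma^{-1}f,\Gamma(T)^{-1}\xi$, replace $g$ by $g\Gamma$, and replace $(y,w)$ by $\exp(-\int_0^\cdot c\,ds)(y,\Gamma^{-1}w)$. The processes $\Gamma^{\pm1}$ are bounded, while $(d\widehat P/dP)^{\pm1}$ and $\exp\int_0^T|c|\,dt$ have moments of all orders. By H\"older's inequality, admissibility is unaffected.

Until the end of Subsection \ref{sub:proof} we use the old symbols for the new objects. The equations become
\begin{gather}
dY=(ZgY+f)\,dt+Z\,dW,\qquad Y(T)=\xi,\label{eq:B0}\\
dy=-(gw)^*dW,\qquad dw=fy\,dt+k\,dW,\qquad w(T)=\xi y(T),\label{eq:L0}
\end{gather}
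with $\|g\|\le\kappa$ and $\zeta=|\xi|+\int_0^T|f|\,dt$. We also introduce the martingale
\[
N(t)\triangleq9\,E\Big[\Lambda(T)^{-1/2}\exp\big(\tfrac12\Lambda(T)\zeta^2\big)\,\Big|\,\F(t)\Big].
\]

\subsection{The critical a priori estimate}

The natural test function $\exp(ar^2/2)$ is constant in $r$ at $a=0$, so it gives no control of $Y(0)$. The next lemma repairs this without increasing the growth.

\begin{lemma}\label{lem:test}
For $u,r\ge0$ and $a>0$ let
\[
G(u)\triangleq u+\sum_{i\ge1}\gamma_iu^{2i},\qquad
\gamma_i\triangleq\frac{2i-1}{2i}\cdot\frac{9}{2^i\,i!},\qquad
\phi(a,r)\triangleq\frac{G(\sqrt a\,r)}{\sqrt a}.
\]
Then $\phi$ extends continuously by $\phi(0,r)=r$, and
\begin{gather}
u+\tfrac92\big(\me^{u^2/2}-1\big)\le G(u)\le9\,\me^{u^2/2},\label{eq:Gbounds}\\
\phi_a-r\theta\phi_r+\tfrac12\theta^2\phi_{rr}\ge0\qquad\text{for all }\theta\in\R.\label{eq:HJB}
\end{gather}
\end{lemma}

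\begin{proof}
The extension is clear from the series. The lower bound follows from $(2i-1)/(2i)\ge1/2$, and the upper bound from $9\me^{u^2/2}-G(u)\ge9-u+\frac94u^2>0$.

Put $u=\sqrt a\,r$ and $v=a\theta$. Multiplied by $2a^{3/2}$, the left side of (\ref{eq:HJB}) equals
\[
uG'-G-2uvG'+v^2G''=2\gamma_1v^2-2uv+\sum_{i\ge1}\gamma_iu^{2i}B_i(v),
\]
where
\[
B_i(v)=2i-1-4iv+\frac{i(2i+1)^2}{(2i-1)(i+1)}\,v^2 .
\]
The last coefficient is $(2i+2)(2i+1)\gamma_{i+1}/\gamma_i$. The minimum of $B_i$ is $(2i-1)/(2i+1)^2>0$. We keep only the term $i=1$. Since $\gamma_1=9/4$, the expression is at least $\frac92v^2-2uv+\frac14u^2\ge(2v-u/2)^2$.
\end{proof}

As recalled in Section \ref{sec:intro}, existence for bounded data is not new. We include a short proof in the form needed here; the point of the next lemma is (\ref{eq:apriori}).

\begin{lemma}\label{lem:bounded}
If $\zeta\le K$ for a constant $K$, then (\ref{eq:B0}) has a solution with $|Y|\le K$. Let $dQ\triangleq\cE(-\int(gY)^*dW)(T)\,dP$ and $\rho(t)\triangleq E^Q[\zeta|\F(t)]$. Then
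\begin{equation}\label{eq:rep}
Y(t)=E^Q\Big[\xi-\int_t^Tf\,ds\,\Big|\,\F(t)\Big],
\end{equation}
and
\begin{equation}\label{eq:apriori}
|Y(t)|+\int_0^t|f|\,ds\le\rho(t)\le N(t),\qquad
\me^{\Lambda(t)\rho(t)^2/2}\le1+\sqrt{\Lambda(t)}\,N(t).
\end{equation}
\end{lemma}

\begin{proof}
The continuous adapted processes $v$ with $|v|\le K$ form a complete metric space for $\|v\|_\lambda=\|\sup_t\me^{\lambda t}|v(t)|\|_{L^\infty}$. Let $E^v$ be the expectation with density $\cE(-\int(gv)^*dW)(T)$, and put $Y^v(t)=E^v[\xi-\int_t^Tf\,ds|\F(t)]$. Then $|Y^v|\le K$ and $dY^v=(Z^vgv+f)\,dt+Z^vdW$ for some $Z^v$.

Under $E^{v'}$ the drift of $Y^v$ is $Z^vg(v-v')+f$. Apply It\^o's formula to $|Y^v|^2$, localize, and use $4\kappa_1K^2|Z^v|\le\frac12|Z^v|^2+8\kappa_1^2K^4$. This gives
\[
E^{v'}\Big[\int_t^T|Z^v|^2ds\,\Big|\,\F(t)\Big]\le C_K^2\triangleq6K^2+16\kappa_1^2K^4T .
\]
Moreover $Y^{v'}(t)-Y^v(t)=E^{v'}[\int_t^TZ^vg(v-v')\,ds|\F(t)]$. By the Cauchy-Schwarz inequality,
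\[
\|Y^v-Y^{v'}\|_\lambda\le\kappa_1C_K(2\lambda)^{-1/2}\|v-v'\|_\lambda .
\]
For large $\lambda$ this is a contraction. Its fixed point solves (\ref{eq:B0}) and satisfies (\ref{eq:rep}), which implies the first inequality in (\ref{eq:apriori}).

Write $d\rho=\beta gY\,dt+\beta\,dW$. We have $|\beta gY|\le\kappa\rho|\beta|$ and $\phi_r\ge0$. For $t>0$ the drift of $\phi(\Lambda,\rho)$ is therefore at least
\[
\kappa^2\phi_a-\kappa\rho|\beta|\phi_r+\tfrac12|\beta|^2\phi_{rr},
\]
which is nonnegative by (\ref{eq:HJB}) with $\theta=|\beta|/\kappa$. Being bounded and continuous, $\phi(\Lambda,\rho)$ is a submartingale on $[0,T]$. The upper bound in (\ref{eq:Gbounds}) gives $\phi(\Lambda,\rho)\le N$, and the lower bound gives the rest of (\ref{eq:apriori}).
\end{proof}

\subsection{Stability}

Let $0\le s<T$. We say that a solution of (\ref{eq:B0}) on $[s,T]$ is of \emph{type} $(s,\varepsilon,L)$ if
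\[
E\exp(\varepsilon R^2)\le L,\qquad\text{where}\quad R\triangleq\max\Big\{\sup_{[s,T]}|Y|,\ \int_s^T|f|\,dt\Big\}.
\]
For $s\le t_1\le t\le T$ we put
\[
H(t_1,t)\triangleq\exp\Big(\kappa_1\int_{t_1}^{t}|Z|\,du\Big),\qquad
\cE^Y(t_1,t)\triangleq\cE\Big(-\int_{t_1}^{\cdot}(gY)^*dW\Big)(t).
\]

\begin{lemma}\label{lem:moments}
Let $(Y,Z)$ be of type $(s,\varepsilon,L)$. Set $S\triangleq\int_s^T|Z|^2dt$ and $C_\varepsilon\triangleq(22/\varepsilon+8\kappa_1^2T/\varepsilon^2)^{1/2}$. Then
\begin{equation}\label{eq:Zexp}
E\exp\big(\sqrt S/(2C_\varepsilon)\big)\le C(L).
\end{equation}
For every $r>1$ there is $h=h(r,\varepsilon,\kappa_1,T)>0$ such that
\begin{equation}\label{eq:short}
E\Big[H(t_1,t_2)^r+\sup_{t_1\le t\le t_2}\cE^Y(t_1,t)^r\Big]\le C(r,L)
\end{equation}
on every interval $[t_1,t_2]\subset[s,T]$ of length at most $h$.
\end{lemma}

\begin{proof}
Let $\mathcal M=\int_s^\cdot Y^*Z\,dW$, so that $\langle\mathcal M\rangle(T)\le R^2S$. It\^o's formula for $|Y|^2$ gives
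\[
S\le3R^2+2\kappa_1\sqrt T\,R^2\sqrt S-2\mathcal M(T)\le3R^2+4\kappa_1^2TR^4+\tfrac14S-2\mathcal M(T).
\]
Let $b\ge1$ and $\mu=b/\varepsilon$. Outside an event of probability at most $(L+1)\me^{-b}$ we have both $R^2\le\mu$ and $\cE(-\mathcal M/(4\mu))(T)\le\me^b$. These imply $-\mathcal M(T)\le S/8+4\mu b$, and hence
\[
S\le6\mu+8\kappa_1^2T\mu^2+16\mu b\le C_\varepsilon^2b^2 .
\]
This tail estimate proves (\ref{eq:Zexp}). Since $H(t_1,t_2)\le\exp(\kappa_1\sqrt{hS})$, it also bounds the first term of (\ref{eq:short}) for small $h$.

For a continuous local martingale $\mathcal N$ starting at $0$, a stopping time $\tau\le T$ and a real $r$, we have $\cE(\mathcal N)^r=\cE(2r\mathcal N)^{1/2}\exp((r^2-r/2)\langle\mathcal N\rangle)$. Thus
\begin{equation}\label{eq:CS}
E\big[\cE(\mathcal N)(\tau)^r\big]\le\Big(E\exp\big((2r^2+|r|)\langle\mathcal N\rangle(T)\big)\Big)^{1/2}.
\end{equation}
In our case the quadratic variation is at most $\kappa_1^2hR^2$. Take $3r^2\kappa_1^2h\le\varepsilon$ and apply Doob's inequality.
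\end{proof}

The next lemma compares a solution of the nonlinear equation with an arbitrary solution of the linear one.

\begin{lemma}\label{lem:defect}
On $[t_1,t_2]$, let $(Y,Z)$ obey the dynamics in (\ref{eq:B0}), and let $(y,w,k)$ obey those in (\ref{eq:L0}) with $f'$ in place of $f$. Put $D\triangleq w-yY$ and $\Delta\triangleq\int_{t_1}^{t_2}|y||f'-f|\,dt$. If $H(t_1,t_2)(\sup_{[t_1,t_2]}|D|+\Delta)$ is integrable, then
\[
E|D(t)|\le E\big[H(t_1,t_2)\big(|D(t_2)|+\Delta\big)\big],\qquad t_1\le t\le t_2 .
\]
\end{lemma}

\begin{proof}
Since $d\langle y,Y\rangle=-Zgw\,dt$, the drift of $D$ is
\[
f'y-y(ZgY+f)+Zgw=ZgD+y(f'-f).
\]
Let $\dot\Pi=-\Pi Zg$ on $[t,t_2]$, with $\Pi(t)=I$. By Gronwall's lemma, $\|\Pi\|\le H(t_1,t_2)$. The process $\Pi D-\int_t^\cdot\Pi y(f'-f)\,du$ is a local martingale with integrable supremum, hence a martingale, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:stab}
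Let $Y,Y'$ be solutions of type $(s,\varepsilon,L)$ with data $(\xi,f)$ and $(\xi',f')$. There are $C,\alpha>0$, depending only on $\varepsilon,L,\kappa_1,T$, such that
\[
\sup_{s\le t\le T}E|Y'(t)-Y(t)|\le C\Big(E\Big[|\xi'-\xi|+\int_s^T|f'-f|\,dt\Big]\Big)^\alpha .
\]
\end{proposition}

\begin{proof}
Take $h$ from Lemma \ref{lem:moments} with $r=4$, and let $[t_1,t_2]\subset[s,T]$ have length at most $h$. Apply Lemma \ref{lem:defect} to $y=\cE^{Y'}(t_1,\cdot)$ and $w=yY'$, so that $D=y(Y'-Y)$. By (\ref{eq:short}), $H(t_1,t_2)\sup y$ is bounded in $L^2$, which gives the required integrability. The variable
\[
\chi=|Y'(t_2)-Y(t_2)|+\int_s^T|f'-f|\,dt\le2R+2R'
\]
is bounded in $L^4$. Consequently
\[
E|Y'(t_1)-Y(t_1)|\le C\|\chi\|_{L^2}\le C\|\chi\|_{L^1}^{1/3}\|\chi\|_{L^4}^{2/3}\le C'(E\chi)^{1/3}.
\]
Iterate this inequality at most $\lceil T/h\rceil$ times, starting from $t_2=T$.
\end{proof}

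\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

\emph{Step 1: approximation.} Let $\xi^j=\xi1_{\{|\xi|\le j\}}$ and $f^j=f1_{\{|f|\le j\}}$. Let $Y^j,Q^j,\rho^j$ be given by Lemma \ref{lem:bounded}, and let $y^j$ be the density process of $Q^j$. The corresponding variables $\zeta^j$ increase to $\zeta$, so (\ref{eq:apriori}) holds for all $j$ with the same $N$. Put $\bar N=\sup_tN(t)$. The maximal inequality $P(\bar N>\lambda)\le N(0)/\lambda$ shows that
\[
L\triangleq E\big[(1+\kappa_1\sqrt T\,\bar N)^{1/2}\big]<\infty .
\]
By (\ref{eq:apriori}), every $Y^j$ is of type $(s,\kappa_0^2s/4,L)$ for every $s\in(0,T)$.

By Proposition \ref{prop:stab}, $Y^j(t)$ converges in $L^1$, uniformly for $t\in[s,T]$. Since $E|Y^j(t)|\le N(0)$, the sequence also converges in $L^1(dt\otimes dP)$ to a progressively measurable $\widetilde Y$ with $|\widetilde Y|\le\bar N$. Hence
\[
\int_0^T|Y^j-\widetilde Y|^2dt\le2\bar N\int_0^T|Y^j-\widetilde Y|\,dt\to0\quad\text{in probability}.
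\]
It follows that $y^j\to y\triangleq\cE(-\int(g\widetilde Y)^*dW)$ in probability, uniformly in $t$.

\emph{Step 2: the limiting measure.} In terms of the $Q^j$-Brownian motion $W^j$,
\[
\ln y^j(T)=-\int_0^T(gY^j)^*dW^j+\frac12\int_0^T|gY^j|^2dt .
\]
The maximal inequality for $\rho^j$ gives $Q^j(\sup|Y^j|>\lambda)\le N(0)/\lambda$. Stopping when $|Y^j|$ exceeds $\lambda$ and using Chebyshev's inequality, we obtain
\[
Q^j\Big(\ln y^j(T)>\lambda^2+\tfrac12\kappa_1^2T\lambda^2\Big)\le\frac{N(0)}{\lambda}+\frac{\kappa_1^2T}{\lambda^2}.
\]
As $dQ^j=y^j(T)\,dP$, this says that the variables $y^j(T)$ are uniformly integrable under $P$. Therefore $dQ\triangleq y(T)\,dP$ is a probability measure equivalent to $P$. By Fatou's lemma,
\begin{equation}\label{eq:Qzeta}
E^Q\zeta\le\liminf_j\rho^j(0)\le N(0).
\end{equation}

\emph{Step 3: existence.} By (\ref{eq:Qzeta}), formula (\ref{eq:rep}) with this $Q$ defines a continuous process $Y$ on $[0,T]$, and $|Y(0)|\le N(0)$. For $0<s\le t_1\le t_2\le T$ we have
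\[
Y^j(t_1)=E\Big[\frac{y^j(t_2)}{y^j(t_1)}\Big(Y^j(t_2)-\int_{t_1}^{t_2}f^jdt\Big)\Big|\,\F(t_1)\Big].
\]
If $t_2-t_1\le h$, where $h$ depends on $s$ but not on $j$, the integrand is bounded in $L^2$ by (\ref{eq:short}) with $r=4$. It also converges in probability. Thus $Y^j(t_2)\to Y(t_2)$ implies $Y^j(t_1)\to Y(t_1)$. Starting from $T$, we find that $Y^j(t)\to Y(t)$ for every $t>0$.

Hence $Y=\widetilde Y$ almost everywhere, and $W+\int gY\,dt$ is a $Q$-Brownian motion. Representing the $Q$-martingale $Y-\int_0^\cdot f\,dt$ with respect to it, we obtain $Z$ such that (\ref{eq:B0}) holds on all of $[0,T]$. Passing to the limit in (\ref{eq:apriori}) gives
\begin{equation}\label{eq:final}
\exp\big(\tfrac12\Lambda(t)|Y(t)|^2\big)\le1+\sqrt{\Lambda(t)}\,N(t),\qquad 0\le t\le T,
\end{equation}
so $Y$ is admissible.

\emph{Step 4: uniqueness.} We have $\int_0^T|f|\,dt\le\zeta$ and $\Lambda(T)\ge\kappa_0^2T$. For each $s>0$, two admissible solutions are therefore of a common type $(s,\varepsilon,L')$. By Proposition \ref{prop:stab} and continuity, their first components agree on $[0,T]$, and then so do the second. This proves (i).

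\emph{Step 5: the linear system.} By Proposition \ref{prop:CH}, the pair $(y,yY)$ solves (\ref{eq:L0}). It is admissible by (\ref{eq:short}). Let $(y',w')$ be any admissible solution and put $D=w'-y'Y$, so that $D(T)=0$. Let $t_2$ be the smallest deterministic time such that $D=0$ on $[t_2,T]$ a.s., and suppose that $t_2>0$.

Take $t_1,r$ from Definition \ref{def:adm}, and let $r'$ be the exponent conjugate to $r$. After increasing $t_1$, we may assume by (\ref{eq:short}) that $t_1\ge t_2/2$ and
\[
H(t_1,t_2)\Big(1+\sup_{[t_1,t_2]}|Y|\Big)\in L^{r'}.
\]
Let $\Omega_j\in\F(t_1)$ be the event on which the conditional expectation in Definition \ref{def:adm} is at most $j$. By H\"older's inequality, Lemma \ref{lem:defect} applies to $1_{\Omega_j}(y',w')$ with $f'=f$. It gives $1_{\Omega_j}D=0$ on $[t_1,t_2]$. Since $P(\Omega_j)\to1$, this contradicts the choice of $t_2$.

Thus $w'=y'Y$ on $[0,T]$. Then $dy'=-y'(gY)^*dW$, whence $y'=y'(0)y$. This proves (ii). \qed

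\subsection{Optimality of the Novikov condition}

In this subsection $l=n=d=1$, $\sigma=g=1$ and $m=e=f=0$, so that (\ref{eq:B}) is (\ref{eq:proto}).

\begin{example}
For $p(x)=-\lambda x$ with $\lambda>0$, the classical solution is $U(t,x)=-\lambda x/(1-\lambda(T-t))$. It exists on $[0,T]$ exactly when $\lambda T<1$, which is exactly when (\ref{eq:protoN}) holds.
\end{example}

This familiar example identifies the constant $T/2$. With non-Markovian data we can also exclude every gain of lower order.

\begin{theorem}\label{thm:sharp}
Let $\Phi:[0,\infty)\to[0,\infty)$ be Borel and locally bounded, with $\Phi(r)\exp(-Tr^2/2)\to0$ as $r\to\infty$. There is an $\F(T)$-measurable $\xi\ge0$ with $E\Phi(\xi)<\infty$ such that (\ref{eq:proto}) has no admissible solution on $[0,T]$, and no solution that is bounded from below.
\end{theorem}

\begin{proof}
\emph{Step 1: comparison.} Let $Y$ be a solution, and let $Y'$ be a bounded solution with $Y'(T)\le Y(T)$. Given $t$, let $\tau=\inf\{u\ge t:Y(u)\ge Y'(u)\}\le T$. The process equal to $Y$ on $[t,\tau)$ and to $Y'$ on $[\tau,T]$ is a solution on $[t,T]$. Its terminal value is $Y'(T)$ and its initial value is $\min\{Y(t),Y'(t)\}$.

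This process is of some type $(t,\varepsilon,L)$ if $Y$ is bounded from below, and also if $Y$ is admissible and $t>0$. In both cases Proposition \ref{prop:stab} shows that it equals $Y'$, so $Y(t)\ge Y'(t)$. By continuity, $Y(0)\ge Y'(0)$.

\emph{Step 2: a family of bounded solutions.} Let $a\ge2\sqrt{\pi/T}$ and $0<s\le T/2$. Put
\[
\theta=T-s,\qquad \nu=\frac{W(s)-W(T)}{\theta},\qquad \psi(r)=r1_{[0,a]}(r),
\]
and $q=\exp(\theta\int_0^\nu\psi(r)\,dr)$. Then $q$ is a bounded Lipschitz function of $W(T)-W(s)$, with derivative $-\psi(\nu)q$. On $[s,T]$, the martingales $y=E[q|\F(\cdot)]$ and $w=E[\psi(\nu)q|\F(\cdot)]$ therefore satisfy $dy=-w\,dW$. By Proposition \ref{prop:CH}, $w/y$ is a bounded solution on $[s,T]$ with terminal value $\psi(\nu)$.

The law of $\nu$, weighted by $q$, has density proportional to $\exp(\theta\int_0^r\psi-\theta r^2/2)$. This function equals $1$ on $[0,a]$, and its integral over the complement is at most $\sqrt{2\pi/\theta}\le a$. Hence $\eta\triangleq w(s)/y(s)$ is a constant, and $\eta\ge(a^2/2)/(2a)=a/4$.

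Fix $\delta\in(0,1)$, choose $\Omega'\in\F(s)$ with $P(\Omega')=\delta$, and let $\xi'=1_{\Omega'}\psi(\nu)$. The corresponding bounded solution satisfies $|Y'|\le a$, and $Y'(s)=\eta1_{\Omega'}$ by uniqueness. Moreover,
\[
Y'(0)=\eta\,E\big[\cE^{Y'}(0,s)1_{\Omega'}\big],\qquad E\big[(\cE^{Y'}(0,s)-1)^2\big]\le\me^{a^2s}-1 .
\]
Choose $s$ so small that $\me^{a^2s}-1\le\delta^2/4$. Then $Y'(0)\ge\delta a/8$, while
\[
E\big[\Phi(\xi');\xi'>0\big]=\delta\sqrt{\frac{\theta}{2\pi}}\int_0^a\Phi(r)\me^{-\theta r^2/2}dr\le\delta\sqrt T\int_0^a\Phi(r)\me^{-Tr^2/2}dr .
\]

\emph{Step 3: conclusion.} We may assume that $\Phi\ge1$. The last integral is $o(a)$. Taking $\delta=8j/a$ and $a$ large, we obtain for each $j\ge1$ a bounded $\xi_j\ge0$, with bounded solution $Y_j$, such that
\[
Y_j(0)\ge j,\qquad P(\xi_j>0)\le E\big[\Phi(\xi_j);\xi_j>0\big]\le2^{-j}.
\]
Almost surely only finitely many $\xi_j$ are nonzero. Thus $\xi\triangleq\max_j\xi_j$ is finite, and $E\Phi(\xi)\le\Phi(0)+1$. By Step 1, a solution with terminal value $\xi$ that is admissible or bounded from below would satisfy $Y(0)\ge j$ for all $j$, which is impossible.
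\end{proof}

\begin{remark}
The optimality is among moment conditions on $|\xi|$. Condition (\ref{eq:protoN}) is not necessary for an individual datum: $p(x)=\lambda x$ causes no blow-up for any $\lambda>0$.
\end{remark}

\subsection{Classical solutions}

We return to general coefficients. We do not claim differentiability in $x$ under Assumption \ref{as:N} alone, and use the following stronger hypothesis.

\begin{assumption}\label{as:S}
The fields $g,m,e,f,c,p$ are $C^\infty$ in $x$. The field $f$ is bounded, and so is each derivative of positive order of $g,m,e,f,c$. For every $r\ge1$ and every multi-index $\alpha$,
\[
\sup_{|x|\le r}E\Big[\exp\big(r|p(X^x(T))|^2\big)+|\partial^\alpha p(X^x(T))|^r\Big]<\infty .
\]
\end{assumption}

The condition on $p$ holds, for instance, if $|p(x)|\le C(1+|x|)^\beta$ with $\beta<1$ and the derivatives of $p$ grow polynomially, uniformly in $\omega$. No regularity in $\omega$ is required.

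\begin{theorem}\label{thm:classical}
Under Assumption \ref{as:S}, the heat system (\ref{eq:heat}) has a regular solution $(V,J)$ with $V(0,\cdot)=1$ and $V>0$, and $U=J/V$ is a regular solution of the Burgers system (\ref{eq:burgers}). These fields are $C^\infty$ in $x$. With this normalization, they are the only regular solutions that are admissible along every characteristic.
\end{theorem}

\begin{proof}
A superscript $x$ indicates evaluation along $X^x$. All estimates below are locally uniform in $x$ and $x'$. Theorem \ref{thm:main} applies with a constant $\kappa$. It gives solutions $\Xi^x=(Y^x,Z^x)$, and also the uniqueness assertion.

\emph{Step 1: moments.} The proof of (\ref{eq:apriori}) is unchanged if $\Lambda$ is replaced by $a_0+\Lambda$, also in the definition of $N$, where $a_0>0$ is any constant. Hence (\ref{eq:final}) holds with this replacement. By the maximal inequality for $N$ and H\"older's inequality, $\sup_{[0,T]}|Y^x|^2$ has exponential moments of all orders under $\widehat P$ and $P$. The same holds for $(\int_0^T|Z^x|^2dt)^{1/2}$ by (\ref{eq:Zexp}), because $C_\varepsilon\to0$ as $\varepsilon\to\infty$.

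\emph{Step 2: the linearized equation.} Let $\mathcal B$ be the space of pairs for which all the norms
\[
\|(\eta,\vartheta)\|_r=\Big\|\sup_t|\eta|+\Big(\int_0^T|\vartheta|^2dt\Big)^{1/2}\Big\|_{L^r},\qquad r\ge2,
\]
are finite. With $b=g^xY^{x'}+m^x$ and $B=Z^xg^x+e^x$, consider
\begin{equation}\label{eq:lin}
d\eta=(\vartheta b+B\eta+\varphi)\,dt+\vartheta\,dW,\qquad\eta(T)=\chi,
\end{equation}
where $|\chi|+\int_0^T|\varphi|\,dt$ has moments of all orders. Let $\dot\Pi=-\Pi B$, $\Pi(0)=I$, and $\Theta=\cE(-\int b^*dW)\,\Pi$. The dynamics in (\ref{eq:lin}) are equivalent to
\[
d(\Theta\eta)=\Theta\varphi\,dt+\Theta(\vartheta-\eta b^*)\,dW .
\]
By Step 1, (\ref{eq:CS}) and Doob's inequality, $\sup_t\|\Theta^{\pm1}\|$ has moments of all orders. Martingale representation, together with the H\"older, Doob and Burkholder inequalities, now shows that (\ref{eq:lin}) has a unique solution in $\mathcal B$, and
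\begin{equation}\label{eq:linest}
\|(\eta,\vartheta)\|_r\le C_r\Big\||\chi|+\int_0^T|\varphi|\,dt\Big\|_{L^{2r}} .
\end{equation}

\emph{Step 3: differentiability.} By Taylor's formula and Assumption \ref{as:S}, $x\mapsto\xi^x$ is smooth in every $L^r$. Write $F^x(Y,Z)=Z(g^xY+m^x)+e^xY+f^x$. The difference $\Xi^{x'}-\Xi^x$ solves (\ref{eq:lin}) with $\chi=\xi^{x'}-\xi^x$ and $\varphi=(F^{x'}-F^x)(\Xi^{x'})$. By (\ref{eq:linest}) it is $O(|x'-x|)$ in $\mathcal B$.

Replacing $Y^{x'}$ by $Y^x$ in $b$ adds to $\varphi$ the term $(Z^{x'}-Z^x)g^x(Y^{x'}-Y^x)$, which is $O(|x'-x|^2)$. From now on we take $b=g^xY^x+m^x$. By (\ref{eq:linest}), $\Xi^x$ is differentiable, and $\partial_i\Xi^x$ solves (\ref{eq:lin}) with $\chi=\partial_i\xi^x$ and $\varphi=(\partial_iF^x)(\Xi^x)$.

Suppose inductively that the derivatives of order at most $j$ exist and are locally bounded in $\mathcal B$. Suppose also that each $(\eta,\vartheta)=\partial^\alpha\Xi^x$ with $|\alpha|=j$ solves (\ref{eq:lin}) with $\chi=\partial^\alpha\xi^x$. Here $\varphi$ is a sum of products of derivatives of the coefficients and derivatives of $Y^x,Z^x$ of order less than $j$, with at most one $Z$-factor in each product. Then $b,B,\chi,\varphi$ are differentiable in $x$. The increment of $(\eta,\vartheta)$ solves (\ref{eq:lin}) at $x$, with data
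\[
\chi^{x'}-\chi^x\qquad\text{and}\qquad\varphi^{x'}-\varphi^x+\vartheta^{x'}(b^{x'}-b^x)+(B^{x'}-B^x)\eta^{x'} .
\]
One application of (\ref{eq:linest}) shows that $(\eta,\vartheta)$ is continuous. A second shows that its difference quotients converge, and that the induction hypothesis holds for $j+1$. Thus $x\mapsto\Xi^x$ is $C^\infty$ in $\mathcal B$.

\emph{Step 4: the random fields.} Let $y^x$ be given by (\ref{eq:y}). The drifts and diffusion coefficients of $Y^x$ and $\ln y^x$ are smooth functions of $x$ with values in $L^2(dt\otimes dP)$. They therefore belong to $L^2(dt\otimes dP;H^j(O))$ for every $j$ and every ball $O$. The initial values are deterministic and smooth. Hence $Y$ and $\ln y$ have versions that are continuous $H^j(O)$-valued It\^o processes.

By the Sobolev embedding and It\^o's formula, $Y$, $y$ and $w=yY$ are regular fields, and so are all their spatial derivatives. Define
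\[
(U,V,J)(t,x)\triangleq(Y,y,w)\big(t,x-M(t)\big).
\]
Formula (\ref{eq:IKW}), with $-\sigma$ in place of $\sigma$, shows that these fields are regular. Their restrictions to $X^x$ are $Y^x,y^x,w^x$, so they solve (\ref{eq:burgers}) and (\ref{eq:heat}).
\end{proof}

\begin{remark}
In the setting of Remark \ref{rem:EFKY}, the choice $q=V(T,\cdot)$ solves the constraint equations of \cite{EFKY} for \emph{every} datum covered by Assumption \ref{as:S}, with regularity understood locally in $x$. The coefficients need not be adjusted to $p$. In several dimensions $p$ need not be a gradient, in contrast with the classical transformation, because $V$ may be random even when the data are deterministic.
\end{remark}

\section{Stochastic Feynman-Kac Formula}\label{sec:FK}

The representation for the backward equation in \cite{EFKY} assumes that $m=0$, that $\sigma$ has finite variation, and that the constraints hold. Assumption \ref{as:N} replaces all three hypotheses.

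\begin{proposition}\label{prop:FK}
Let Assumption \ref{as:N} hold, and let $y$ be as in Theorem \ref{thm:main}(ii). Then $dQ\triangleq\exp(-\int_0^Tc\,dt)\,y(T)\,d\widehat P$ is a probability measure, $E^Q\zeta<\infty$, and
\[
Y(t)=\Gamma(t)\,E^Q\Big[\Gamma(T)^{-1}p\big(X^x(T)\big)-\int_t^T\Gamma(s)^{-1}f\big(s,X^x(s)\big)ds\,\Big|\,\F(t)\Big].
\]
\end{proposition}

\begin{proof}
This is the measure constructed in Step 2 of Subsection \ref{sub:proof}. The formula is the definition of $Y$ in Step 3, written in the original variables.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Controllability}

Following \cite{EFKY}, regard $\Psi^U$ and $\Psi^U_x$ in (\ref{eq:EFKY}) as controls. One seeks an initial state and controls that bring the system to a given random profile $p$ at time $T$. By Theorem \ref{thm:classical}, every target covered by Assumption \ref{as:S} can be reached. The initial state is $J(0,\cdot)$ and the control is $\Psi^U=\Psi^J/V-J\Psi^V/V^2$, so both come from the linear system (\ref{eq:heat}).

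\subsection{Pricing a contingent claim}

In the market with taxes of \cite{EFKY}, the wealth of an agent with portfolio $\pi$ and consumption rate $C\ge0$ obeys
\[
dY=(\sigma YZ+mZ-C)\,dt+Z\,dW,\qquad Z=\pi\sigma Y.
\]
The claims priced explicitly there are constants. Suppose that $\sigma$, $1/\sigma$ and the market price of risk $m$ are bounded. Let $\xi>0$ be any $\F(T)$-measurable claim with
\[
\widehat E\exp\Big(\frac12\Big(\xi+\int_0^TC\,dt\Big)^2\int_0^T\sigma^2dt\Big)<\infty .
\]
Theorem \ref{thm:main}, with $\kappa=|\sigma|$, gives a unique admissible replicating wealth process. By Proposition \ref{prop:FK}, it equals $E^Q[\xi+\int_t^TC\,ds\,|\,\F(t)]$ and is therefore strictly positive. Hence $\pi=Z/(\sigma Y)$ is an a.s.\ square integrable hedging portfolio. By Theorem \ref{thm:sharp}, no moment condition of smaller order guarantees a finite price, even when $\sigma=1$ and $m=C=0$.

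\end{document}
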